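\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\DCF{\mathrm{DCF}_0}
\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\alg{\mathrm{alg}}
\def\Aut{\mathrm{Aut}}
\def\ld{\mathrm{log}\delta}
\def\C{\mathcal C}
\def\U{\mathcal U}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\begin{document}

\title[A short construction of canonical analyses]
{A short construction of canonical analyses in differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jin says that every finite sequence of positive integers is the sequence of $U$-ranks of the steps of a canonical analysis in the constants, for some type over $\Q^{\alg}$ in $\DCF$. A short proof is given. It uses two elementary lemmas on logarithmic derivatives and the fact that a small set invariant over $B$ is algebraic over $B$. It needs neither the canonical base property nor any previously known example of non-internality.
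\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intr}
\noindent
An analysis in the constants solves a system of differential equations in stages, each stage being almost internal to the constants over the previous one. A system usually has many analyses, and even the shortest ones may disagree. Jin \cite{jin} calls an analysis \emph{canonical} when it is, up to interalgebraicity, the only one of least length. The main theorem of that paper, which also appears in the thesis \cite{thesis}, is that in $\DCF$ the steps of a canonical analysis can have any prescribed positive $U$-ranks $n_1,\dots,n_\ell$.

We know of no proof other than Jin's. It first develops analyses by reductions and by coreductions, obtaining coreductions from the canonical base property \cite{pz,chatzidakis}. It then extends to a family of second order equations the fact that $\delta(\delta x/x)=0$ is not almost internal to the constants (for which see \cite[Section 4]{chm}). Finally it reduces to that family by a simultaneous induction on four statements, one of which needs a further induction on the order of the equation \cite[Lemma 5.4]{jin}.

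Here all of this is replaced by one property of a tower $a_1,\dots,a_\ell$ of exponentials: \emph{an element of $\acl(a_\ell)$ outside $\acl(a_i)$ can be almost internal to the constants over a set $A$ only if $a_i\in\acl(A)$}. This is Lemma \ref{key}, and it is proved by counting. In the field generated by the constants, $a_i$ and a small set of parameters, only a small set of linear forms in the $i$th layer of the tower are logarithmic derivatives. That set is invariant under automorphisms, so it is algebraic over the parameters. The argument is the same for all values of the $n_i$, and both minimality and uniqueness of the analysis follow from it in a few lines.

Several ingredients are borrowed. The tower is a slight simplification of Jin's, written in the coordinates of \cite[Lemma 5.1]{jin}, and the final comparison of two analyses is modelled on \cite[Propositions 4.6 and 4.9]{jin}. Lemma \ref{kolchin} is the multiplicative half of the Kolchin--Ostrowski theorem \cite{kolchin}; we include its usual proof by a shortest relation, a device that Jin also uses. The degree comparison in Lemma \ref{degree} is standard in the theory of integration in finite terms. Kumbhakar and Srinivasan \cite{ks} apply these two tools to the internality of planar systems, extending work of Jin and Moosa \cite{jm}. That an abundance of exponentials obstructs internality is familiar from the equation $\delta(\delta x/x)=0$; compare \cite[Section 1.3]{mp}. Our contribution is Lemma \ref{key} and its proof.

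Section \ref{sprel} contains the definitions and Section \ref{slog} the two algebraic lemmas. The theorem is proved in Section \ref{scon}. None of the results cited above is assumed.

\section{Analysability}\label{sprel}
\noindent
Let $(\U,\delta)$ be a saturated model of $\DCF$ of uncountable cardinality $\kappa$, and let $\C$ be its field of constants. \emph{Small} means of cardinality less than $\kappa$. Parameter sets are small and tuples are finite. For a tuple $a$, we write $a\in X$ when all its entries lie in $X$. The elements of $\Q^{\alg}$ are added to the language, so that $\Q^{\alg}$ can be omitted as a base.

We use basic forking calculus, including the additivity of finite $U$-rank \cite{pillay}, and the following standard facts (see \cite{marker} for the first two).
\begin{itemize}
\item For $X\subseteq\U$, the set $\acl(X)$ is the field-theoretic algebraic closure of the $\delta$-field generated by $X$.
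\item The field $\C$ is strongly minimal, and $\ld(x):=\delta x/x$ is a surjective homomorphism $\U^\times\to(\U,+)$ with kernel $\C^\times$. In particular its fibres are strongly minimal.
\item If $B$ is small, then an element whose orbit under $\Aut(\U/B)$ is small lies in $\acl(B)$. This is immediate from saturation.
\end{itemize}

The type $\stp(b/A)$ is \emph{almost $\C$-internal} if $b\in\acl(B\C)$ for some small $B\supseteq A$ that is independent from $b$ over $A$.

\begin{definition}[See Sections 2 and 4 of \cite{jin}]
A \emph{$\C$-analysis} of $a$, or of $\tp(a/\Q^{\alg})$, of \emph{length} $m$ is a sequence of tuples $(b_1,\dots,b_m)$ such that $\acl(b_m)=\acl(a)$ and, for $1\leq k\leq m$, we have $b_{k-1}\in\dcl(b_k)$ and $\stp(b_k/b_{k-1})$ is almost $\C$-internal. Here $b_0$ is the empty tuple. Its \emph{$U$-type} is $(U(b_k/b_{k-1}))_{k=1}^m$. The analysis is \emph{canonical} if $a$ has no shorter $\C$-analysis, and every $\C$-analysis $(b'_1,\dots,b'_m)$ of $a$ satisfies $\acl(b'_k)=\acl(b_k)$ for all $k$.
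\end{definition}

\section{Logarithmic derivatives and algebraic independence}\label{slog}
\noindent
Throughout this section $F$ is a $\delta$-field with $\C\subseteq F\subseteq\U$. A \emph{nontrivial monomial} in a tuple $h=(h_1,\dots,h_m)$ from $\U^\times$ is a product $h^r=h_1^{r_1}\cdots h_m^{r_m}$ with $0\neq r\in\Z^m$. Its logarithmic derivative is $\sum_j r_j\,\ld(h_j)$.

\begin{lemma}[Kolchin]\label{kolchin}
Suppose $\ld(h_1),\dots,\ld(h_m)\in F$. If no nontrivial monomial in $h$ lies in $F$, then $h$ is algebraically independent over $F$.
\end{lemma}

\begin{proof}
Otherwise take a shortest relation $t_1+\dots+t_k=0$ whose terms have the form $uh^r$, with $u\in F^\times$ and with distinct exponents $r$. Then $k\geq2$, and each $\ld(t_p)$ is in $F$. Differentiating the relation and subtracting $\ld(t_1)$ times it gives
$$\sum_{p=2}^k\big(\ld(t_p)-\ld(t_1)\big)\,t_p=0.$$
This relation is shorter, so its coefficients vanish. Hence $t_2/t_1\in\C\subseteq F$, which puts a nontrivial monomial in $F$.
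\end{proof}

\begin{lemma}\label{degree}
Let $x=(x_1,\dots,x_n)$ be algebraically independent over $F$, with each $\ld(x_j)\in F$. If $\ld(h_1),\dots,\ld(h_m)$ are $\Q$-linearly independent elements of $Fx_1+\dots+Fx_n$, then $h$ is algebraically independent over $F(x)$.
\end{lemma}

\begin{proof}
If not, Lemma \ref{kolchin} applied to the $\delta$-field $F(x)$ shows that some nontrivial monomial in $h$ equals $P/Q$, with $P,Q\in F[x]$ nonzero. Its logarithmic derivative $v$ is a nonzero linear form in $x$, and
$$vPQ=Q\,\delta P-P\,\delta Q.$$
But $\delta$ does not raise total degree on $F[x]$, because $\delta x_j\in Fx_j$. So the left side has greater degree than the right, a contradiction.
\end{proof}

\section{The construction in $\DCF$}\label{scon}
\noindent
Fix positive integers $n_1,\dots,n_\ell$ and $\Q$-linearly independent algebraic numbers $c_1,c_2,\dots$. Starting from $s_0=1$, choose successively for $i=1,\dots,\ell$ a tuple $e_i=(e_{i1},\dots,e_{in_i})$ from $\U^\times$ such that
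\begin{equation}\label{tower}
\ld(e_{ij})=c_js_{i-1},\qquad\text{and put}\qquad s_i=e_{i1}+\dots+e_{in_i}.
\end{equation}
Let $a_i=(e_1,\dots,e_i)$, with $a_0$ empty. Each $\Q^{\alg}(a_i)$ is a $\delta$-field. By the choice of the $c_j$, a nontrivial monomial in $e_i$ has logarithmic derivative $\alpha s_{i-1}$ for some nonzero $\alpha\in\Q^{\alg}$.

We first observe that algebraic independence passes up the tower.

\begin{lemma}\label{up}
If $e_i$ is algebraically independent over a $\delta$-field $F\supseteq\C(a_{i-1})$, then so is $(e_i,\dots,e_\ell)$. Moreover, $a_\ell$ is algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Suppose $i<\ell$. The logarithmic derivatives $c_js_i$ of the entries of $e_{i+1}$ are $\Q$-linearly independent linear forms in $e_i$. By Lemma \ref{degree}, $e_{i+1}$ is algebraically independent over the $\delta$-field $F(e_i)$. Repeating this gives the first statement.

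No nontrivial monomial in $e_1$ is constant, so $e_1$ is algebraically independent over $\C$ by Lemma \ref{kolchin}. The second statement now follows from the first.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $0\leq i<\ell$, and let $b\in\acl(a_\ell)$ be a tuple with $b\notin\acl(a_i)$. If $A$ is any parameter set such that $\stp(b/A)$ is almost $\C$-internal, then $a_i\in\acl(A)$.
\end{lemma}

\begin{proof}
Take a small $B=\acl(B)\supseteq A$, independent from $b$ over $A$, with $b\in\acl(B\C)$. After moving $B$ by an automorphism fixing $Ab$, we may assume that it is independent from $a_\ell$ over $Ab$, and hence over $A$. It is then enough to show that $a_i\in B$.

Suppose not. Decreasing $i$ preserves the hypothesis on $b$, so we may assume that $i\geq1$, $a_{i-1}\in B$ and $e_i\notin B$. Consider the $\delta$-field $F=\C(B,e_i)$ and the set
$$S=\ld(F^\times)\cap(\C e_{i1}+\dots+\C e_{in_i}).$$

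Step 1. \emph{The set $S$ is small.}

By Lemma \ref{up}, we may apply Lemma \ref{degree} to $e_i$ over $\C(a_{i-1})$. It shows that elements of $F^\times$ whose logarithmic derivatives are $\Q$-linearly independent members of $S$ are algebraically independent over $\C(a_i)$. The transcendence degree of $F$ over $\C(a_i)$ is at most $|B|$. So $S$ spans a $\Q$-vector space of dimension at most $|B|$, and is therefore small.

Step 2. \emph{We have $S\subseteq B$ and $s_i\notin B$.}

Any $\sigma\in\Aut(\U/B)$ fixes $\ld(e_{ij})=c_js_{i-1}$, so $\sigma(e_{ij})=\lambda_je_{ij}$ with $\lambda_j\in\C^\times$. As $\sigma(\C)=\C$, it follows that $\sigma(F)=F$ and $\sigma(S)=S$. By Step 1, every element of $S$ has a small orbit, and so lies in $\acl(B)=B$. Since $e_i\notin B$, some $\sigma$ has some $\lambda_j\neq1$. That $\sigma$ moves $s_i$, because the entries of $e_i$ are linearly independent over $\C$. Thus $s_i\notin B$.

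Step 3. \emph{We reach a contradiction.}

By Step 2, $\alpha s_i\notin S$ for every nonzero $\alpha\in\Q^{\alg}$. Hence no nontrivial monomial in $e_{i+1}$ lies in $F$. By Lemmas \ref{kolchin} and \ref{up}, the tuple $y=(e_{i+1},\dots,e_\ell)$ is algebraically independent over $F$. Put $K=\Q^{\alg}(a_i)\subseteq F$. As $b\in\acl(B\C)$ is algebraic over $F$, the tuple $y$ is algebraically independent over $K(b)$. But $b\in\acl(a_\ell)$ is also algebraic over $K(y)$. Comparing transcendence degrees shows that $b$ is algebraic over $K$, contrary to $b\notin\acl(a_i)$.
\end{proof}

Jin's theorem now follows.

\begin{theorem}[{\cite[Theorem 5.5]{jin}}]\label{main}
For all positive integers $n_1,\dots,n_\ell$, some type over $\Q^{\alg}$ in $\DCF$ has a canonical $\C$-analysis of $U$-type $(n_1,\dots,n_\ell)$. Indeed, $(a_1,\dots,a_\ell)$ is such an analysis of $\tp(a_\ell/\Q^{\alg})$.
\end{theorem}

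\begin{proof}
Let $e_i'$ realise $\stp(e_i/a_{i-1})$ and be independent from $e_i$ over $a_{i-1}$. Each $e_{ij}/e'_{ij}$ is constant, so $a_i\in\dcl(a_{i-1}e_i'\C)$. Thus $(a_1,\dots,a_\ell)$ is a $\C$-analysis. Each $e_{ij}$ lies in a strongly minimal set defined over $a_{i-1}$, and by Lemma \ref{up} it is not algebraic over the $\delta$-field $\Q^{\alg}(a_{i-1},e_{i1},\dots,e_{i,j-1})$. By additivity, $U(a_i/a_{i-1})=n_i$. In particular the sets $\acl(a_i)$ increase strictly with $i$.

Now let $(b_1,\dots,b_m)$ be any $\C$-analysis of $a_\ell$. Let $d_k$ be the least $i$ with $b_k\in\acl(a_i)$, so that $d_0=0$ and $d_m=\ell$. Whenever $d_k\geq1$, Lemma \ref{key} with $b=b_k$, $A=b_{k-1}$ and $i=d_k-1$ gives the first inclusion in
\begin{equation}\label{sandwich}
\acl(a_{d_k-1})\subseteq\acl(b_{k-1})\subseteq\acl(a_{d_{k-1}}).
\end{equation}
Hence $d_k\leq d_{k-1}+1$ for $1\leq k\leq m$, and so $m\geq\ell$. If $m=\ell$, then $d_k=k$ for all $k$, and (\ref{sandwich}) says that $\acl(b_{k-1})=\acl(a_{k-1})$ for $1\leq k\leq\ell$. Finally, $\acl(b_\ell)=\acl(a_\ell)$ by the definition of an analysis.
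\end{proof}

\begin{remark}
Lemma \ref{key} also shows directly that the analysis is by reductions and by coreductions in the sense of \cite[Section 4]{jin}. Taking $A=a_{i-1}$, every tuple from $\acl(a_\ell)$ that is almost $\C$-internal over $a_{i-1}$ lies in $\acl(a_i)$. Taking $b=a_{i+1}$, if $a_{i+1}$ is almost $\C$-internal over $A$ then $a_i\in\acl(A)$.
\end{remark}

\begin{remark}
The proof applies equally to Jin's original type. In the coordinates of \cite[Lemma 5.1]{jin}, that type is given by $\ld(e_{ij})=c_{ij}s_1\cdots s_{i-1}$ in place of (\ref{tower}), where for each $i$ the algebraic numbers $c_{ij}$ are $\Q$-linearly independent. One defines $S$ using the $\C(a_{i-1})$-span of $e_i$ instead of its $\C$-span, and in Step 3 one replaces $\alpha$ by the nonzero element $\alpha s_1\cdots s_{i-1}$ of $B$.
\end{remark}

\begin{thebibliography}{11}

\bibitem{chatzidakis}
Z.~Chatzidakis, \emph{A note on canonical bases and one-based types in supersimple theories}, Confluentes Math. \textbf{4} (2012).

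\bibitem{chm}
Z.~Chatzidakis, M.~Harrison-Trainor and R.~Moosa, \emph{Differential-algebraic jet spaces preserve internality to the constants}, J. Symb. Log. \textbf{80} (2015); arXiv:1311.3546.

\bibitem{jin}
R.~Jin, \emph{Constructing types in differentially closed fields that are analysable in the constants}, J. Symb. Log. \textbf{83} (2018); arXiv:1708.01633. Numbering refers to the arXiv text of August 2017.

\bibitem{thesis}
R.~Jin, \emph{The logarithmic derivative and model-theoretic analysability in differentially closed fields}, PhD thesis, University of Waterloo, 2019.

\bibitem{jm}
R.~Jin and R.~Moosa, \emph{Internality of logarithmic-differential pullbacks}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1906.08659.

\bibitem{kolchin}
E.~R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem{ks}
P.~Kumbhakar and V.~R. Srinivasan, \emph{A note on internality of certain differential systems}, arXiv:2509.02439.

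\bibitem{marker}
D.~Marker, \emph{Model theory of differential fields}, in Model Theory of Fields, Lecture Notes in Logic 5, Springer, 1996.

\bibitem{mp}
D.~Meretzky and A.~Pillay, \emph{Picard-Vessiot extensions, linear differential algebraic groups and their torsors}, arXiv:2307.14948.

\bibitem{pillay}
A.~Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{pz}
A.~Pillay and M.~Ziegler, \emph{Jet spaces of varieties over differential and difference fields}, Selecta Math. (N.S.) \textbf{9} (2003), 579--599.

\end{thebibliography}

\end{document}
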